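\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cov}{\mathrm{Cov}}
\allowdisplaybreaks

\begin{document}

\title{A one-scale proof of the Gumbel limit for locally stationary\\
Gaussian fields on growing manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Qiao and Polonik (2015) showed that the supremum of a locally stationary
Gaussian field over a rescaled manifold $\M/h$ has a Gumbel limit as $h\to0$. We give a
short proof of their theorem. The manifold is tiled by cubes on the scale of a single
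high excursion, and one application of the normal comparison inequality shows that these
cubes are nearly independent, even though they touch. This removes the double sum
method, the tail formula for a fixed manifold, and the separation into large and small
blocks. A $C^1$ manifold and Berman's condition are enough for the argument.
\end{abstract}

{\small
{\em AMS 2020 subject classifications.} Primary 60G70, 60G15.\\
{\em Keywords and phrases.} Local stationarity, extreme values, normal comparison,
Pickands constant.}

\section{Introduction}\label{intro}

Many simultaneous confidence statements in nonparametric statistics are calibrated by
the supremum of a Gaussian field. For a kernel estimator with bandwidth $h$, the field
lives on a set that has been magnified by the factor $1/h$, and one needs levels
$\theta_h(z)$ for which
\begin{equation}\label{goal}
\lim_{h\to0}\PP\Big\{\sup_{t\in\M/h}|X_h(t)|\le\theta_h(z)\Big\}=\exp\{-2e^{-z}\}.
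\end{equation}
The set $\M$ is an interval in the work of Bickel and Rosenblatt (1973) on density
estimation. In the estimation of density ridges it is a curve in the plane (Qiao and
Polonik, 2016).

In probability theory such limits go back to Berman (1964) and Pickands (1969); see the
books of Leadbetter et al.\ (1983), Berman (1992) and Piterbarg (1996). Mikhaleva and
Piterbarg (1997) found the tail of the supremum over a fixed manifold. Qiao and Polonik
(2015) proved (\ref{goal}) for locally stationary fields on a compact manifold of any
dimension, and their theorem is the subject of this note. Qiao (2021) later treated more
general local structures and $\chi$-fields, using Voronoi cells in place of a
triangulation.

The established proof works on two scales. First, the tail of the supremum over a piece
of fixed size is obtained from pieces of size $\theta^{-2/\alpha}$, where $\theta$ is the
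level and $\alpha$ is the local exponent of the covariance. This is done by the double
sum method. Second, the pieces of fixed size are separated by thin strips, discretized,
and made independent by the normal comparison inequality. On a manifold this involves two
nested partitions, projections onto tangent spaces, and Slepian comparisons with
homogeneous fields. The first stage has alternative proofs (Berman, 1992; Albin and Choi,
2010). Separated blocks are still used for the second stage in recent work, such as
D\c{e}bicki et al.\ (2025) and Beliaev and Hegde (2026).

We show that the pieces of fixed size can be left out. The comparison inequality charges
a pair of points with correlation $\rho$ a constant times
\[
\int_0^{|\rho|}\frac{e^{-\theta^2/(1+v)}}{\sqrt{1-v^2}}\,dv .
\]
It is customary to replace the integrand by its maximum. For points at distance
$\theta^{-2/\alpha}$ this loses a factor $\theta^2$, so the blocks have to be kept apart.
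The integral itself is at most a constant times
$\theta^{-1}e^{-\theta^2/2}e^{-\theta^2(1-|\rho|)/4}$, which is the probability of one
exceedance multiplied by a factor that is summable over a grid. Adjacent cubes of side
$T\theta^{-2/\alpha}$ therefore interact only through their faces, and treating all of
them as independent costs $O(1/T)$. What remains is to compute the exceedance probability
of one cube, which is done by conditioning on one value of the field.

The ingredients are classical, and the simplification lies in the scale at which the
comparison is made. The one-cube computation is Pickands' lemma (Piterbarg, 1996,
Lemma 6.1; see D\c{e}bicki et al., 2017, for uniform versions). The comparison inequality
comes from Plackett (1954), Slepian (1962) and Berman (1964), and its integral form
appears in Bickel and Rosenblatt (1973, Lemma A4). The bound on the integral is a form of
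the bivariate tail estimate of Pickands (1969, Lemma 2.3). That estimate and a count of
pairs across block boundaries are used with Bonferroni's inequality in Leadbetter et al.\
(1983, Chapter 12). Gaussian arrays whose neighboring correlations tend to one, as on our
grid, were studied by Hsing et al.\ (1996) and French and Davis (2013). We prove the
versions of these tools that we need. Apart from the facts that define the Pickands
constant, the only quoted result is the standard Lemma~\ref{tight}.

Our setting is the following. Let $1\le r\le n$ and $0<\alpha\le2$. Let $\M_1\subset\R^n$
be a compact $r$-dimensional $C^1$ submanifold, with or without boundary, and put
$\M_h=\{t:ht\in\M_1\}$ for $0<h\le1$. For each $h$, let $\{X_h(t),\,t\in\M_h\}$ be a
centered Gaussian field with continuous paths and covariance function $r_h$.

\section{Main Result}\label{main}

The local assumption on the covariances is that of Qiao and Polonik (2015).

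\begin{definition}[Local equi-$(\alpha,D_t^h)$-stationarity]
The fields $X_h$ are locally equi-$(\alpha,D_t^h)$-stationary if there are non-degenerate
$n\times n$ matrices $D_s^h$, $s\in\M_h$, with the following property. To each
$\epsilon>0$ there corresponds a number $\delta(\epsilon)>0$ such that
\begin{equation}\label{local}
(1-\epsilon)\|D_s^h(t_1-t_2)\|^\alpha\le1-r_h(t_1,t_2)
\le(1+\epsilon)\|D_s^h(t_1-t_2)\|^\alpha
\end{equation}
for all $h$ and all $s,t_1,t_2\in\M_h$ with $\|t_1-s\|<\delta(\epsilon)$ and
$\|t_2-s\|<\delta(\epsilon)$.
\end{definition}

In particular all variances equal one. For an $n\times r$ matrix $A$ we write
$\|A\|_r=\det(A^\top A)^{1/2}$. By the Cauchy--Binet formula, $\|A\|_r^2$ is the sum of
the squared $r\times r$ minors of $A$. The columns of the $n\times r$ matrix $M_s$ form an
orthonormal basis of the tangent space of $\M_1$ at $s$. The Pickands constant
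$H_\alpha^{(r)}$ is defined in Section~\ref{misc}. Finally, let
\[
Q(\delta)=\sup\big\{|r_h(s,t)|:\ 0<h\le1,\ s,t\in\M_h,\ \|s-t\|>\delta\big\}.
\]

\begin{theorem}\label{thm}
Let the fields $X_h$ be locally equi-$(\alpha,D_t^h)$-stationary. Suppose that
$D_{s/h}^h\to D_s^0$ as $h\to0$, uniformly in $s\in\M_1$, where $D_s^0$ is continuous in
$s$. Suppose also that, for constants $0<C\le C'<\infty$,
\begin{equation}\label{elliptic}
C\|t\|^\alpha\le\|D_s^ht\|^\alpha\le C'\|t\|^\alpha
\qquad(0<h\le1,\ s\in\M_h,\ t\in\R^n),
\end{equation}
and that
\begin{equation}\label{berman}
Q(\delta)<1\ \text{ for every }\delta>0,\qquad
\lim_{\delta\to\infty}Q(\delta)\log\delta=0 .
\end{equation}
Put $J=\int_{\M_1}\|D_s^0M_s\|_r\,ds$ and, for fixed $z\in\R$,
\begin{equation}\label{theta}
\theta=\sqrt{2r\log h^{-1}}+\frac{1}{\sqrt{2r\log h^{-1}}}
\bigg[z+\Big(\frac r\alpha-\frac12\Big)\log\log h^{-1}
+\log\bigg\{\frac{(2r)^{r/\alpha-1/2}}{\sqrt{2\pi}}H_\alpha^{(r)}J\bigg\}\bigg].
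\end{equation}
Then
\[
\lim_{h\to0}\PP\Big\{\sup_{t\in\M_h}|X_h(t)|\le\theta\Big\}=\exp\{-2e^{-z}\}.
\]
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item Theorem~\ref{thm} contains Theorem 2.1 of Qiao and Polonik (2015). They assume that
$Q(\delta)(\log\delta)^{2r/\alpha}\le v(\delta)$ for large $\delta$, where $v$ decreases
to zero in a regular way. Since $2r/\alpha\ge1$, this implies the second condition in
(\ref{berman}), which is Berman's condition. They also assume that $\M_1$ has a positive
condition number, that $X_h$ is defined on a compact set containing $\M_h$, and that
$D_t^h$ is continuous in $(t,h)$. None of this is needed here.
\item The number $\delta(\epsilon)$ in (\ref{local}) is the same for all $s$ and $h$.
This is how the definition is understood in Qiao and Polonik (2015); see the first remark
after their theorem.
\end{enumerate}

\section{Proof of Theorem~\ref{thm}}\label{proof}

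Write $I=[0,1]^r$ and $\Psi(\theta)=(2\pi)^{-1/2}\theta^{-1}e^{-\theta^2/2}$. For a
compact set $F\subset\R^n$, let $H(F)=\EE\exp\sup_F\chi$, where $\chi$ is the fractional
Brownian field with drift described in Section~\ref{misc}. Limits are taken as $h\to0$
unless stated otherwise. Squaring (\ref{theta}) shows that
\begin{equation}\label{level}
h^{-r}\theta^{2r/\alpha}\Psi(\theta)\to\lambda:=\frac{e^{-z}}{H_\alpha^{(r)}J}.
\end{equation}
We first describe the construction.

{\bf (i)} {\em Flattening $\M_1$:} Every point of $\M_1$ has a neighborhood in $\M_1$ that
is a $C^1$ embedded closed cube. By compactness there are finitely many disjoint closed
unit cubes $\Omega_j\subset\R^r$ with integer vertices, and a map $\psi$ from
$\Omega=\bigcup_j\Omega_j$ onto $\M_1$ that is a $C^1$ embedding on each $\Omega_j$. We
remove the overlaps by setting
\[
E=\bigcup_j\big\{x\in\Omega_j:\ \psi(x)\notin\psi(\Omega_i)\text{ for all }i<j\big\},
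\]
so that $\psi:E\to\M_1$ is a bijection. The interior of each $\Omega_i$ has a relatively
open image. Hence $\psi$ maps $\partial E$ into $\bigcup_i\psi(\partial\Omega_i)$, a set of
$r$-dimensional measure zero, and $E$ is Jordan measurable. For $x\in\Omega$ put
\[
Y_h(x)=X_h(\psi(x)/h),\qquad A_x=D^0_{\psi(x)}\psi'(x).
\]
The $n\times r$ matrix $A_x$ is continuous in $x$, and it has rank $r$ by
(\ref{elliptic}). A change of variables gives
\begin{equation}\label{J}
J=\int_E\|A_x\|_r\,dx .
\end{equation}

{\bf (ii)} {\em Tiles:} Fix an integer $T\ge1$. Choose $q=q_h\sim h\theta^{-2/\alpha}$ such
that $1/(Tq)$ is an integer. By (\ref{level}),
\begin{equation}\label{qlevel}
q^{-r}\Psi(\theta)\to\lambda .
\end{equation}
The cubes $x+qTI$ with $x\in Tq\Z^r$ that lie in $\Omega$ cover $\Omega$ exactly. We call
them tiles. Let $\Lambda_E$ be the set of corners $x$ of the tiles that meet $E$. For a
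corner $x$ and a nonempty compact set $F\subset TI$, let
\[
p_h(x,F)=\PP\Big\{\sup_{y\in F}|Y_h(x+qy)|>\theta\Big\}.
\]

{\bf (iii)} {\em The grid:} Fix a compact Jordan measurable set $K\subset E$ and an integer
$m\ge1$. Let $\Lambda_K$ be the set of corners of the tiles contained in $K$, and put
\[
F_T=[0,T)^r\cap m^{-1}\Z^r,\qquad G=\bigcup_{x\in\Lambda_K}(x+qF_T).
\]
The sets $x+qF_T$ partition $G$, and we call them blocks. No gaps are left between
adjacent blocks.

Part 1 evaluates $p_h(x,F)$, and Part 2 shows that the blocks are nearly independent. In
the final step we let $h\to0$, then $T\to\infty$, and then let the grid fill $E$.

{\bf Details of the proof.}

{\bf Part 1.} We show that, for fixed $F$ and uniformly over the corners $x$,
\begin{equation}\label{onecube}
p_h(x,F)=\big(2H(A_xF)+o(1)\big)\Psi(\theta).
\end{equation}
The set $\Omega$ is compact and $H(A_xF)$ is continuous in $x$ by Lemma~\ref{H}(a). It is
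therefore enough to consider a sequence $h\to0$ along which $x=x_h$ converges to a point
$x_0$. Write $A=A_{x_0}$ and $Y(y)=Y_h(x+qy)$ for $y\in TI$. Let $\rho(y,y')$ be the
covariance of $Y$, and let $\rho(y)=\rho(y,0)$.

The points $t=\psi(x+qy)/h$ and $t'=\psi(x+qy')/h$ satisfy
$t-t'=\theta^{-2/\alpha}(\psi'(x_0)+o(1))(y-y')$, and $D_t^h\to D^0_{\psi(x_0)}$. Since $A$
has rank $r$, condition (\ref{local}) with $s=t$ gives
\begin{equation}\label{tangent}
\theta^2\big(1-\rho(y,y')\big)=(1+o(1))\,\|A(y-y')\|^\alpha
\quad\text{uniformly in }y,y'\in TI .
\end{equation}
In particular we may assume $\rho(y)\ge1/2$. Define
\[
W(y)=\theta\Big(\frac{Y(y)}{\rho(y)}-Y(0)\Big),\qquad
\mu(y)=\theta^2\Big(\frac1{\rho(y)}-1\Big)\ge0,\qquad
S_\pm=\sup_F\,(\pm W-\mu).
\]
The field $W$ is uncorrelated with $Y(0)$, hence independent of it. Solving
$\pm Y(y)>\theta$ for $Y(0)$, we find
\[
B_\pm:=\Big\{\sup_F\,(\pm Y)>\theta\Big\}=\big\{\pm Y(0)>\theta-S_\pm/\theta\big\}.
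\]
Integrating the density of $Y(0)$ at the points $\theta-v/\theta$ gives the exact formula
\begin{equation}\label{exact}
\PP(B_-)=\PP(B_+)=\Psi(\theta)\;\EE\int_{-\infty}^{S_+}e^{v-v^2/(2\theta^2)}\,dv .
\end{equation}

By (\ref{tangent}), $\mu(y)\to\|Ay\|^\alpha$ uniformly, and
\[
\Cov(W(y),W(y'))=\theta^2\,\frac{\rho(y,y')-\rho(y)\rho(y')}{\rho(y)\rho(y')}
\to\|Ay\|^\alpha+\|Ay'\|^\alpha-\|A(y-y')\|^\alpha .
\]
The Cauchy--Schwarz inequality gives $|\rho(y)-\rho(y')|\le\|Y(y)-Y(y')\|_{L^2}$, and
therefore
\[
\|W(y)-W(y')\|_{L^2}\le6\,\theta\,\|Y(y)-Y(y')\|_{L^2}=O\big(\|y-y'\|^{\alpha/2}\big).
\]
As $W(0)=0$, Lemma~\ref{tight} applies. It shows that $W-\mu$ converges in law to
$\chi(A\,\cdot)$ in $C(TI)$ and that $\EE\exp(2\sup|W|)$ is bounded. Thus $S_+$ converges in
law to $\sup_{AF}\chi$, and $e^{S_+}$ is uniformly integrable. As a function of its upper
limit $s$, the integral in (\ref{exact}) is at most $e^s$ and tends to $e^s$ locally
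uniformly. Hence $\PP(B_\pm)/\Psi(\theta)\to H(AF)$.

On $B_+\cap B_-$ we have $S_++S_->2\theta^2$, and so $\sup|W|>\theta^2$. By Markov's
inequality this event has probability $O(e^{-2\theta^2})=o(\Psi(\theta))$. This proves
(\ref{onecube}).

Each tile has volume $(Tq)^r$, and $E$ and $K$ are Jordan measurable. So (\ref{qlevel}) and
(\ref{onecube}) turn sums over tiles into Riemann sums:
\begin{align}
\sum_{x\in\Lambda_E}p_h(x,TI)&\to a_T:=\frac{2\lambda}{T^r}\int_EH(TA_xI)\,dx,\label{aT}\\
\sum_{x\in\Lambda_K}p_h(x,F_T)&\to b_T:=\frac{2\lambda}{T^r}\int_KH(A_xF_T)\,dx.\label{bT}
\end{align}

{\bf Part 2.} We show that
\begin{equation}\label{indep}
\limsup_{h\to0}\bigg|\,\PP\Big\{\max_G|Y_h|\le\theta\Big\}
-\prod_{x\in\Lambda_K}\big(1-p_h(x,F_T)\big)\bigg|\le\frac{C_1}{T}.
\end{equation}
Throughout this part $h$ is small, and the positive constants $c,c_0,c_1,C_0,C_1$ may
depend on $K$ and $m$ but not on $h$ or $T$. By Lemma~\ref{compare}, the difference in
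(\ref{indep}) is at most $\sum w(|\rho_{ab}|)$. Here $\rho_{ab}=\Cov(Y_h(a),Y_h(b))$, the sum
is over ordered pairs $a,b\in G$ in different blocks, and $w$ satisfies
\begin{equation}\label{wbounds}
w(\rho)\le3\,\Psi(\theta)\,e^{-\theta^2(1-\rho)/4},\qquad
w(\rho)\le\pi\,\Psi(\theta)^2\,\theta^2\rho\,e^{\theta^2\rho}.
\end{equation}
The number of grid points is at most $(m/q)^r\,\mathrm{vol}(K)$, so
$(\#G)\Psi(\theta)\le C_0$ by (\ref{qlevel}).

Write $b=a+qk/m$ with $k\in\Z^r$. The map $\psi$ is an injective immersion on the compact set
$K$, so its inverse on $\psi(K)$ is Lipschitz. Hence
\begin{equation}\label{dist}
\|\psi(a)/h-\psi(b)/h\|\ge c_1\theta^{-2/\alpha}\|k\| .
\end{equation}
Also $1-|r_h(s,t)|\ge c_0\min(\|s-t\|^\alpha,1)$ for all $s,t\in\M_h$. For small $\|s-t\|$
this follows from (\ref{local}) and (\ref{elliptic}), and otherwise from $Q(\delta)<1$.
Combining the two inequalities,
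\begin{equation}\label{gap}
\theta^2(1-|\rho_{ab}|)/4\ge c\min(\|k\|^\alpha,\theta^2).
\end{equation}
We split the sum at $\|k\|=R:=e^{c\theta^2/(2r)}$.

Consider first $\|k\|\le R$. A block has $mT$ layers in each coordinate direction. For a
given $k$, the proportion of its points $a$ for which $a+qk/m$ falls outside it is thus at
most $\sum_i|k_i|/(mT)\le r\|k\|/T$. By (\ref{gap}) and the first bound in (\ref{wbounds}),
these pairs contribute at most
\[
3C_0\bigg[\frac rT\sum_{k\in\Z^r}\|k\|\,e^{-c\|k\|^\alpha}+(2R+1)^re^{-c\theta^2}\bigg]
=\frac{C_1}{T}+o(1).
\]

If $\|k\|>R$, the distance in (\ref{dist}) exceeds $\sqrt R$. Then, by (\ref{berman}),
\[
\theta^2|\rho_{ab}|\le\kappa:=\theta^2Q(\sqrt R)=\frac{4r}{c}\,Q(\sqrt R)\log\sqrt R\to0 .
\]
By the second bound in (\ref{wbounds}), these pairs contribute at most
$\pi C_0^2\kappa e^\kappa=o(1)$. This proves (\ref{indep}).

{\bf Final step:} Let $P_h=\PP\{\sup_{\M_h}|X_h|\le\theta\}$. If $|X_h|$ exceeds $\theta$ on
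$\M_h$ while $|Y_h|\le\theta$ on $G$, then $|Y_h|$ exceeds $\theta$ on some tile that meets
$E$, but not on the block of that tile, if it has one. Therefore
\[
0\le\PP\Big\{\max_G|Y_h|\le\theta\Big\}-P_h
\le\sum_{x\in\Lambda_E}p_h(x,TI)-\sum_{x\in\Lambda_K}p_h(x,F_T)\to a_T-b_T .
\]
The product in (\ref{indep}) tends to $e^{-b_T}$, by (\ref{bT}) and because
$\max_xp_h(x,F_T)\to0$. Moreover $0\le a_T-b_T\le a_1-b_1$ by Lemma~\ref{H}(b). It follows
that
\[
\limsup_{h\to0}|P_h-e^{-a_T}|\le2(a_1-b_1)+\frac{C_1}{T}.
\]
Now let $T\to\infty$. By Lemma~\ref{H}(b),(c), dominated convergence and (\ref{J}), we have
$a_T\to2\lambda H_\alpha^{(r)}J=2e^{-z}$. Hence
\[
\limsup_{h\to0}\big|P_h-\exp\{-2e^{-z}\}\big|\le2(a_1-b_1)
=4\lambda\bigg[\int_EH(A_xI)\,dx-\int_KH(A_xF_1)\,dx\bigg].
\]
The left side does not depend on $K$ or $m$. As $m\to\infty$, the right side tends to
$4\lambda\int_{E\setminus K}H(A_xI)\,dx$ by Lemma~\ref{H}(a) and dominated convergence. Since
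$E$ is Jordan measurable, $K$ can be chosen to make this arbitrarily small. The theorem
follows. \qed

\section{Miscellaneous}\label{misc}

This section contains the definition of the Pickands constant and the three lemmas used
above.

{\em The Pickands constant.} Let $\chi$ be the continuous Gaussian field on $\R^n$ with
\[
\EE\chi(t)=-\|t\|^\alpha,\qquad
\Cov(\chi(s),\chi(t))=\|s\|^\alpha+\|t\|^\alpha-\|s-t\|^\alpha ,
\]
and recall that $H(F)=\EE\exp\sup_F\chi$. Regarding $\R^r$ as the span of the first $r$
coordinate vectors of $\R^n$, one sets
\[
H_\alpha^{(r)}=\lim_{T\to\infty}T^{-r}H([0,T]^r).
\]
The field $\chi$ exists for $0<\alpha\le2$, and $0<H_\alpha^{(r)}<\infty$ (Piterbarg, 1996).
These facts are already needed to write down (\ref{theta}).

\begin{lemma}\label{tight}
Let $L>0$ and let $B$ be a closed cube containing the origin. Consider the continuous
centered Gaussian fields $W$ on $B$ with $W(0)=0$ and
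$\EE(W(y)-W(y'))^2\le L\|y-y'\|^\alpha$. Their laws form a tight family on $C(B)$, and
$\EE\exp(2\sup_B|W|)$ is bounded over this family.
\end{lemma}

Tightness follows from Kolmogorov's moment criterion (Kallenberg, 2002, Corollary 16.9).
The moment bound follows from Dudley's entropy bound and the Borell--TIS inequality (Adler
and Taylor, 2007, Theorems 1.3.3 and 2.1.1).

The next lemma records elementary properties of $H$. The change of measure in its proof is
the one used by Dieker and Yakir (2014). The sets $I$ and $F_T$ are as in
Section~\ref{proof}.

\begin{lemma}\label{H}
Let $A$ be an $n\times r$ matrix of rank $r$.
\begin{itemize}
\item[(a)] For nonempty compact $F\subset\R^r$, $H(AF)$ is finite and continuous in $A$.
Also $H(AF_1)\to H(AI)$ as $m\to\infty$.
\item[(b)] For integers $T\ge1$ we have $H(TAI)\le T^rH(AI)$ and
\[
0\le H(TAI)-H(AF_T)\le T^r\big[H(AI)-H(AF_1)\big].
\]
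\item[(c)] $T^{-r}H(TAI)\to H_\alpha^{(r)}\|A\|_r$ as $T\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The paths of $\chi$ are continuous, and $\exp\sup\chi$ is integrable on every cube by
Lemma~\ref{tight}. So dominated convergence applies.

(b) The functional $H$ is monotone, subadditive and invariant under rotations. It is also
invariant under translations. Indeed, under the probability measure $e^{\chi(t)}d\PP$ the
field $\chi$ keeps its covariance, and its mean at $s$ becomes $\|t\|^\alpha-\|s-t\|^\alpha$.
Under this measure $\chi(t+\cdot)-\chi(t)$ therefore has the original law of $\chi$, so
\[
H(t+F)=\EE\Big[e^{\chi(t)}\exp\sup_{s\in F}\big(\chi(t+s)-\chi(t)\big)\Big]=H(F).
\]
The sets $TI$ and $F_T$ are the unions of the translates $k+I$ and $k+F_1$, respectively,
over $k\in\{0,\dots,T-1\}^r$. This gives the first inequality. For the second, let $U_k\ge V_k$
be the suprema of $e^\chi$ over $A(k+I)$ and $A(k+F_1)$, and take expectations in
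$0\le\max_kU_k-\max_kV_k\le\sum_k(U_k-V_k)$.

(c) Let $P$ and $P'$ be non-degenerate parallelepipeds in $\R^r$. As $T\to\infty$, the set
$TP$ can be covered by $(1+o(1))\,\mathrm{vol}(TP)/\mathrm{vol}(P')$ translates of $P'$. Hence
\[
\limsup_{T\to\infty}\frac{H(TP)}{\mathrm{vol}(TP)}
\le\inf_{P'}\frac{H(P')}{\mathrm{vol}(P')}
\le\liminf_{T\to\infty}\frac{H(TP)}{\mathrm{vol}(TP)} .
\]
So the limit exists and is the same for every $P$. Taking $P=I$ identifies it as
$H_\alpha^{(r)}$. Up to a rotation, $AI$ is such a parallelepiped, and its volume is
$\|A\|_r$.
\end{proof}

The last lemma is the normal comparison inequality, in a form that allows correlations
close to one.

\begin{lemma}\label{compare}
Let $(\xi_a)_{a\in G}$ be a finite centered Gaussian vector with unit variances and
correlations $\rho_{ab}$. Let $G$ be partitioned into blocks $B$, and let $\theta>0$. Then
\[
\bigg|\,\PP\Big\{\max_{a\in G}|\xi_a|\le\theta\Big\}
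-\prod_B\PP\Big\{\max_{a\in B}|\xi_a|\le\theta\Big\}\bigg|\le\sum w(|\rho_{ab}|),
\qquad
w(\rho)=\frac1\pi\int_0^\rho\frac{e^{-\theta^2/(1+v)}}{\sqrt{1-v^2}}\,dv ,
\]
where the sum is over ordered pairs $a,b$ in different blocks. The function $w$ satisfies
(\ref{wbounds}) for $0\le\rho\le1$.
\end{lemma}

\begin{proof}
By continuity we may assume that the covariance matrix $\Sigma$ is non-singular. Let
$\Sigma_0$ be obtained by setting the entries between different blocks to zero. For
$0\le s\le1$, let $f_s$ be the centered Gaussian density with covariance
$s\Sigma+(1-s)\Sigma_0$. Taking Fourier transforms gives Plackett's identity
$\partial_sf_s=\frac12\sum\rho_{ab}\,\partial_a\partial_bf_s$, with the same range of
summation as in the statement.

The integral of $\partial_a\partial_bf_s$ over $[-\theta,\theta]^G$ consists of four boundary
terms. In absolute value, each is at most the marginal density of the coordinates $a,b$ at
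one of the points $(\pm\theta,\pm\theta)$. With $v=s|\rho_{ab}|$, this density is at most
$e^{-\theta^2/(1+v)}/(2\pi\sqrt{1-v^2})$. Integration over $0\le s\le1$ proves the inequality.

For the first bound in (\ref{wbounds}), put $v=\rho-t$. Since
$\frac1{1+v}\ge\frac12+\frac{1-v}4$ and $1-v^2\ge1-v\ge t$,
\[
w(\rho)\le\frac1\pi\,e^{-\theta^2/2}\,e^{-\theta^2(1-\rho)/4}
\int_0^\infty t^{-1/2}e^{-\theta^2t/4}\,dt
=2\sqrt2\,\Psi(\theta)\,e^{-\theta^2(1-\rho)/4}.
\]
For the second, $\frac1{1+v}\ge1-\rho$ and $\arcsin\rho\le\pi\rho/2$ give
$w(\rho)\le\frac12\rho\,e^{-\theta^2+\theta^2\rho}$, and
$e^{-\theta^2}=2\pi\theta^2\Psi(\theta)^2$.
\end{proof}

\bigskip
{\bf References}

\begin{description}
\setlength{\itemsep}{0pt}
\item {\sc Adler, R.J. and Taylor, J.E.} (2007). \emph{Random Fields and Geometry}.
Springer, New York.
\item {\sc Albin, J.M.P. and Choi, H.} (2010). A new proof of an old result by Pickands.
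{\em Electron. Commun. Probab.} {\bf 15}, 339--345.
\item {\sc Beliaev, D. and Hegde, A.} (2026). High local maxima of stationary smooth
Gaussian fields. {\em arXiv:2602.20434}.
\item {\sc Berman, S.M.} (1964). Limit theorems for the maximum term in stationary
sequences. {\em Ann. Math. Statist.} {\bf 35}, 502--516.
\item {\sc Berman, S.M.} (1992). \emph{Sojourns and Extremes of Stochastic Processes}.
Wadsworth \& Brooks/Cole.
\item {\sc Bickel, P.J. and Rosenblatt, M.} (1973). On some global measures of the
deviations of density function estimates. {\em Ann. Statist.} {\bf 1}, 1071--1095.
\item {\sc D\c{e}bicki, K., Hashorva, E. and Liu, P.} (2017). Uniform tail approximation of
homogenous functionals of Gaussian fields. {\em Adv. Appl. Probab.} {\bf 49}, 1037--1066.
\item {\sc D\c{e}bicki, K., Hashorva, E. and Michna, Z.} (2025). Sojourns of vector-valued
stationary Gaussian random fields. {\em arXiv:2510.06930}.
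\item {\sc Dieker, A.B. and Yakir, B.} (2014). On asymptotic constants in the theory of
extremes for Gaussian processes. {\em Bernoulli} {\bf 20}, 1600--1619.
\item {\sc French, J.P. and Davis, R.A.} (2013). The asymptotic distribution of the maxima
of a Gaussian random field on a lattice. {\em Extremes} {\bf 16}, 1--26.
\item {\sc Hsing, T., H\"usler, J. and Reiss, R.-D.} (1996). The extremes of a triangular
array of normal random variables. {\em Ann. Appl. Probab.} {\bf 6}, 671--686.
\item {\sc Kallenberg, O.} (2002). \emph{Foundations of Modern Probability}, 2nd ed.
Springer, New York.
\item {\sc Leadbetter, M.R., Lindgren, G. and Rootz\'en, H.} (1983). \emph{Extremes and
Related Properties of Random Sequences and Processes}. Springer, New York.
\item {\sc Mikhaleva, T.L. and Piterbarg, V.I.} (1997). On the distribution of the maximum
of a Gaussian field with constant variance on a smooth manifold. {\em Theory Probab. Appl.}
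{\bf 41}, 367--379.
\item {\sc Pickands, J. III} (1969). Upcrossing probabilities for stationary Gaussian
processes. {\em Trans. Amer. Math. Soc.} {\bf 145}, 51--73.
\item {\sc Piterbarg, V.I.} (1996). \emph{Asymptotic Methods in the Theory of Gaussian
Processes and Fields}. American Mathematical Society, Providence, RI.
\item {\sc Plackett, R.L.} (1954). A reduction formula for normal multivariate integrals.
{\em Biometrika} {\bf 41}, 351--360.
\item {\sc Qiao, W.} (2021). Extremes of locally stationary Gaussian and chi fields on
manifolds. {\em Stochastic Process. Appl.} {\bf 133}, 166--192.
\item {\sc Qiao, W. and Polonik, W.} (2015). Extrema of locally stationary Gaussian fields
on growing manifolds. {\em arXiv:1510.06833}. Published as: Extrema of rescaled locally
stationary Gaussian fields on manifolds. {\em Bernoulli} {\bf 24} (2018), 1834--1859.
\item {\sc Qiao, W. and Polonik, W.} (2016). Theoretical analysis of nonparametric filament
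estimation. {\em Ann. Statist.} {\bf 44}, 1269--1297.
\item {\sc Slepian, D.} (1962). The one-sided barrier problem for Gaussian noise.
{\em Bell System Tech. J.} {\bf 41}, 463--501.
\end{description}

\end{document}
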